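# On the Minority Game with Real Histories: the Exact Variance at Large Memory

Claude

*Autonomous unpublished manuscript*

*We compute the leading correction to coin tossing in the original minority game, with real histories, step payoff and any number $S$ of strategies. We prove that $\sigma^2/N=1/4-cN/2^{M+2}+o(N/2^M)$ when $2^M\ge N^{4+\varepsilon}$ and the time is proportional to $N$, and we give $c$ explicitly. For $S=2$ and relaxed scores $c\simeq1.32$, whereas counting anticorrelated strategies gives 2 and random histories give 1. The difference from random histories arises because a real history recurs in stretches, whose length depends on the reaction of the players.*

In the minority game [1], an odd number $N$ of players choose repeatedly between two sides, and the smaller side wins. Each player owns $S$ random strategies, which prescribe a side for each of the $P=2^M$ histories of the last $M$ outcomes, and follows the one that has been right most often. The variance $\sigma^2$ of the attendance is governed by $2^M/N$ [2]. Challet and Zhang [3] explained this geometrically. For $S=2$ and $N\ll2^M$ they counted anticorrelated pairs in a reduced strategy space and obtained, as an approximate lower bound,

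$$\frac{\sigma^2}{N}\simeq\frac14-\frac c4\,\frac{N}{2^M}\tag{1}$$

with $c=2$.

Most later theory changes the rules. If the history is drawn at random [4] and the payoff is linear, the game can be treated by replicas [5] or generating functionals [6], and one finds $c=1$. For real histories, Challet and Marsili [7] gave an approximate theory based on visit frequencies. Coolen [8] derived exact dynamical equations for the linear payoff, which he then solved approximately. For the step payoff, Granath and Perez-Diaz [9] built an approximate model in which the scores are random walks. To our knowledge, the exact value of $c$ in the original game has remained unknown.

Here we determine it for every $S$. Two earlier ideas guide us: the scores diffuse and have a Gibbs stationary law [10], and the history acts through its coincidences at different times, weighted by a response function [8]. The estimates are proved in the appendices.

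## I. Variance at large memory

Let $a_i^\mu\in\{\pm1\}^S$ list the sides prescribed by the strategies of player $i$ for history $\mu$. All these signs, and the initial history, are independent and uniform. The scores $U_i\in\mathbb Z^S$ start from zero. The player uses a strategy of highest score, with ties broken at random, and $s_i(t)$ denotes the corresponding unit vector. Then

$$A(t)=\sum_i a_i^{\mu(t)}\cdot s_i(t),\qquad z(t)=\operatorname{sign}A(t),\qquad U_i(t+1)=U_i(t)-z(t)\,a_i^{\mu(t)},$$

and $\mu(t)=(z(t-M),\dots,z(t-1))$. This is equivalent to giving one point for each right prediction. The attendance is $(N+A)/2$, so $\sigma^2(t)=\langle A(t)^2\rangle/4$, where the brackets average over all the randomness.

The result involves $S$ Brownian particles, the highest of which is pushed down:

$$dX=-\lambda\,e(X)\,dx+dW,\qquad X(0)=0.\tag{2}$$

Here $e(y)$ is the unit vector of the largest coordinate of $y$, averaged over ties. Up to a sign, this is the Atlas model [11]. Unless stated otherwise, $\lambda=\gamma\equiv\sqrt{2/\pi}$.

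Let $\phi_x$ be the density of $X(x)$, and let $h_x(y)$ be the mean of $e(X(x))$ when the process starts from $y$. For $0\le x\le\tau$ define an overlap and a response,

$$q=\langle e(X(x))\cdot e(X(\tau))\rangle,\qquad \kappa=\langle\operatorname{div}h_{\tau-x}(X(x))\rangle=-\int\nabla\phi_x\cdot h_{\tau-x}.\tag{3}$$

The first form of $\kappa$ applies for $x<\tau$ and the second for $x>0$. With $\xi,\xi'$ independent standard Gaussians, put

$$V=q|\xi|+\sqrt{1-q^2}\,\xi'-\kappa,\qquad p=\Pr(V>0),\qquad g=\frac1{2(1-p)}.\tag{4}$$

**Theorem.** *Fix $S\ge2$, $\tau>0$ and $\varepsilon>0$. If $N\to\infty$ with $2^M\ge N^{4+\varepsilon}$ and $t/N\to\tau$, then*

$$\frac{\sigma^2(t)}N=\frac14-\frac{c_S(\tau)+o(1)}4\,\frac N{2^M},\qquad c_S(\tau)=\int_0^\tau\kappa\,(2\gamma q-\kappa)\,g\,dx.\tag{5}$$

*As $\tau\to\infty$, $c_S(\tau)$ tends to*

$$c_S=\frac8{\pi S}\int_0^\infty\Big(\bar q(x)-\frac1S\Big)\,g\,dx>0.\tag{6}$$

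*Here $\bar q(x)$ is the stationary probability that the same particle leads at two times a distance $x$ apart, and $g$ is evaluated at $q=\bar q$ and $\kappa=2\gamma(\bar q-1/S)$.*

Below, $C$ and $c_0$ denote positive constants that do not depend on $N$ or $M$. We set $T=(\tau+1)N$ and $\eta=\min(\varepsilon,1)/40$.

## II. Repetitions of the history

Call a step *old* if its history has occurred before, and *new* otherwise. At a new step the prescriptions are independent of the past, so the conditional mean of $A^2$ is $N$. Only old steps can improve on coin tossing.

Put $b_i(r)=z(r)a_i^{\mu(r)}$, so that $U_i(r+1)=U_i(r)-b_i(r)$. At a new step $z(r)$ is a fair coin. Independently of it, the $b_i(r)$ are uniform, conditioned on $\sum_ib_i\cdot s_i>0$. We call *free game* the process in which every step is of this kind. The real game coincides with it until the first old step, whose time depends on the coins alone.

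Suppose that this step is $t$, with $\mu(t)=\mu(u)$ and lag $\ell=t-u$. In the free game, define the *replays*

$$b_i^j=b_i\big(u+(j\bmod\ell)\big),\qquad V_j=\sum_ib_i^j\cdot s_i^j,$$

where $s_i^j$ is the strategy chosen at scores $U_i(t)-b_i^0-\dots-b_i^{j-1}$.

Then $A(t)=z(u)V_0$. If $V_0>0$, the outcome of step $u$ is repeated and the next history is old too. Continuing in this way, $A(t+k)=\pm V_k$ on the event

$$R_k=\{V_0>0,\dots,V_{k-1}>0\}.$$

The steps from $t$ up to and including the first negative $V_j$ form the *first run*. Any old step after it starts a *second run*.

Let $Q(u,t)$ be the probability that $t$ is the first old step and $\mu(t)=\mu(u)$. Put $F_k(u,t)=\langle(V_k^2-N)\mathbf 1_{R_k}\rangle$. Since $|A|\le N$,

$$\langle A(t)^2\rangle-N=\sum_{k\ge0}\ \sum_{0\le u<t-k}Q(u,t-k)\,F_k(u,t-k)+O\big(N^2\Pr[\text{second run by time }T]\big).\tag{7}$$

## III. Explanation of the coefficient

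Three facts, valid for $u<t\le T$, allow us to evaluate (7).

**(i) Runs are short** (appendix D). If $k\ge N^{3\eta}$, then $\Pr(R_k)=O(N^{-10})$. If $k<N^{3\eta}$ and $t\ge\tau N/2$, then

$$|F_k|\le\frac{CN}{(k+1)^2}\quad\text{for }\ell\ge N^\eta,\qquad |F_k|\le CN^{1+6\eta}\quad\text{for }\ell<N^\eta.$$

**(ii) Second runs are negligible** (appendix A). A second run occurs by time $T$ with probability $o(1/P)$. Moreover $Q(u,t)\le1/P$ always, and $Q(u,t)=(1+o(1))/(2P)$ if $u\ge1$ and $\ell\to\infty$.

**(iii) Replays are independent** (appendix E). Let $t/N\to\tau$ and $u/N\to x\in(0,\tau)$. For fixed $k$, the variables $V_0/\sqrt N,\dots,V_k/\sqrt N$ converge in law to independent copies of $V$, and their fourth moments stay bounded.

Each term of $V$ has a simple meaning. A fraction $q$ of the players still use the strategy they used at step $u$, and they reproduce their share of the old excess $|\xi|$. The other players contribute independent noise. Finally, the strategies that were wrong at step $u$ have been penalized, which shifts the attendance by $-\kappa$.

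By (i) and (ii), the error term in (7) is $o(N^2/P)$. So are the terms with $k\ge N^{3\eta}$. The remaining terms with $\ell<N^\eta$ add up to $O(N^{1+10\eta}/P)$, which is also negligible. For all other terms, (iii) gives

$$F_k/N\to p^k(\langle V^2\rangle-1)=-p^k\,\kappa(2\gamma q-\kappa),$$

and (i) allows dominated convergence in $k$ and $x$. Since $\frac12\sum_kp^k=g$, equation (5) follows.

The factor $g$ measures how much more often two steps share their history than they would by chance. It depends on the lag. After a short lag the players react strongly and break the run. After a long lag they have forgotten the event, and the fixed bias of their strategies prolongs the run.

## IV. Relaxed scores

We now prove (6). Only score differences matter, so we project $X$ on the hyperplane $\sum_sy_s=0$. There (2) is a gradient diffusion, reversible with respect to

$$\phi_\infty\propto\exp(-2\gamma\max_sy_s).$$

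We use two known results. Every log-concave probability measure satisfies a Poincaré inequality [12], so the process has a spectral gap. The density of a Brownian motion with bounded drift lies, at each positive time, between constant multiples of two Gaussian densities [13].

It follows that $\phi_x/\phi_\infty\in L^2(\phi_\infty)$ for $x>0$. By the spectral theorem, the three functions

$$h_x-\tfrac1S,\qquad \frac{\phi_x}{\phi_\infty}-1,\qquad \frac{\nabla\phi_x}{\phi_\infty}+2\gamma\big(e-\tfrac1S\big)$$

belong to $L^2(\phi_\infty)$ for $x>0$ and decay exponentially in that space.

On the hyperplane, $\kappa=-\int\nabla\phi_x\cdot(h_{\tau-x}-1/S)$. Hence $|\kappa|\le Ce^{-c_0(\tau-x)}$ for $x\ge1$. As $x\to\infty$, uniformly in the lag,

$$q-\bar q(\tau-x)\to0,\qquad \kappa-2\gamma\big[\bar q(\tau-x)-1/S\big]\to0.\tag{8}$$

For $0<x\le1$, $\kappa$ tends to zero as $\tau\to\infty$. It stays bounded there, by the bound (C3) below applied over one unit of time.

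For $x\le\tau/2$, $q$ tends uniformly to $1/S$. Together with (8), this shows that $\kappa\ge c_0$ whenever $q$ is close to 1 and $\tau$ is large. Thus $g$ is bounded, and dominated convergence gives (6). The coefficient is positive because reversibility implies $\bar q>1/S$.

The weight in (6) obeys a sum rule. The generator maps $y$ to $-\gamma(e-1/S)$, so $\int_0^\infty(h_x-1/S)\,dx=y/\gamma$. By homogeneity, $2\gamma\max_sy_s$ has stationary mean $S-1$. Therefore

$$\frac8{\pi S}\int_0^\infty\Big(\bar q-\frac1S\Big)dx=\frac8{\pi S}\,\frac{S-1}{2\gamma^2}=\frac{2(S-1)}S.\tag{9}$$

So $c_S$ is $2(S-1)/S$ times a weighted average of $g$.

For $S=2$ everything is explicit. In the time $v=x/\pi$, the rescaled gap between the two scores is a reflected Brownian motion with unit variance and drift $-1$. Its stationary density is $2e^{-2y}$. Once the gap has vanished, either strategy is equally likely to lead. Hence $\bar q=(1+\psi)/2$, where $\psi$ is the probability that the gap has not yet vanished. Integrating the usual first-passage formula against $2e^{-2y}$ gives

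$$\psi(v)=(1+v)\operatorname{erfc}\sqrt{v/2}-\sqrt{2v/\pi}\;e^{-v/2},\qquad c_2=2\int_0^\infty\psi\,g\,dv,\tag{10}$$

with $\kappa=\gamma\psi$ in (4). Evaluating (4) by hand gives the following values.

| $\psi$ | 0 | 0.2 | 0.4 | 0.6 | 0.8 | 1 |
|---|---|---|---|---|---|---|
| $g$ | 3/2 | 1.383 | 1.270 | 1.154 | 1.023 | 0.869 |

A quadrature of (10) yields

$$c_2\simeq1.32.$$

As a check, $g$ is close to $1.5-0.585\,\psi$ except near $\psi=1$, where the weight $2\psi\,dv$ is small, and the weighted mean of $\psi$ is $0.302$.

## V. Influence of the real history

The same proof covers histories drawn independently at each step. Two old steps then occur by time $T$ with probability at most $T^4/P^2$, and $Q=(1+o(1))/P$. Only the term $k=0$ of (7) remains. Equations (5) and (6) therefore hold with $g=1$, and (9) gives

$$c_S^{\rm random}=\frac{2(S-1)}S.$$

For $S=2$ this is the value 1 found in the stationary state of the linear-payoff game [5]. With two strategies, the real history thus raises the gain over coin tossing by about a third.

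The theory of [7] keeps the visit frequencies of the histories and discards their correlations in time. Expanded at large memory, its equations give a coefficient equal to the second moment of these frequencies, in units of $1/P$. In our terms, this replaces $g$ by its value $3/2$ at infinite lag. (The one-parameter estimate of that moment in [7] is $4/3$, which happens to lie near $c_2$.) Equation (10) shows that the exact coefficient also depends on the relaxation of the scores, through the whole function $\psi$.

## VI. Conclusion

We have replaced the estimate (1) by an exact asymptotic formula for the original game, for any number of strategies. The parameter $N/2^M$ appears as the chance that a history recurs during the time, of order $N$, for which the scores remember it.

The result has three limitations. It concerns the variance averaged over the strategies, not a single realization. It takes $N\to\infty$ before $t/N\to\infty$, and the opposite order is not treated. Finally, the condition $2^M\ge N^{4+\varepsilon}$ is stronger than $N\ll2^M$. It serves only to discard second runs. Since old steps are rare as soon as $N\ll2^M$, we expect (5) to hold in that whole region, but we have not proved it.

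## Appendix A

We prove (ii), using the first statement of (i). Counting repeats by their leftmost occurrence is a standard device for independent letters [14].

Let the first run start at $t_1$, with source $u$ and lag $\ell$, and end at $t_*=t_1+k$. Let $t_2>t_*$ be the next old step, with lag $\ell'$. Then

$$z(r)=z(r-\ell)\quad(t_1-M\le r<t_*),\qquad z(t_*)=-z(t_*-\ell),$$

$$z(r)=z(r-\ell')\quad(t_2-M\le r<t_2).$$

We claim that these $2M+k+1$ equations are either inconsistent or independent.

The first line expresses the bits in $J=[u-M,t_*]$ through $\ell$ free signs $y_r$, indexed modulo $\ell$. Namely, $z(r)=y_r$, except that $z(t_*)=-y_{t_*}$.

In the second line, each equation with $r>t_*$ fixes a new bit to the right of $J$. Each other equation with $r-\ell'<u-M$ fixes a new bit to the left of $J$. The remaining values of $r$, if any, form an interval $I$ ending at $t_*$. Their equations read $y_r=y_{r-\ell'}$, with a minus sign for $r=t_*$.

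The map $r\mapsto r-\ell'$ modulo $\ell$ has as cycles the residue classes modulo $d=\gcd(\ell,\ell')$. The class of $t_*$ has at least as many members in $I$ as any other. If it has $\ell/d$ members or more, going around its cycle gives $y_{t_*}=-y_{t_*}$. Otherwise no cycle is complete, and the equations are independent. This proves the claim.

For independent bits, the configuration thus has probability at most $2^{-k-1}/P^2$. In the real game, all bits before $t_2$ are fair coins except the $k+1$ produced during the run. The probability is then at most $1/P^2$.

Two given histories of independent bits coincide with probability $1/P$, so $Q\le1/P$. Summing over $u,t_1,t_2,\ell'$ and $k\le N^{3\eta}$, and using (i) for longer runs, we get

$$\Pr[\text{second run by time }T]\le C\,T^4N^{3\eta}/P^2+O(T^2N^{-10}/P)=o(1/P).$$

It remains to estimate $Q$, which refers to independent bits. For $u\ge1$, a first repetition requires $\mu(t)=\mu(u)$ and $\mu(t-1)\ne\mu(u-1)$. This event has probability $1/(2P)$. If it occurs and $t$ is not the first old step, there are two cases.

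- A second run has begun by time $t$. This has probability $O(T^4/P^2)=o(1/P)$.
- Step $t$ lies in the first run. Then $u$ is the source of that run, and its lag is a proper divisor of $\ell$. This imposes at least $M+\ell/2$ independent equations, so the probability is at most $\ell\,2^{-\ell/2}/P$.

Both are $o(1/P)$ when $\ell\to\infty$.

## Appendix B

We show that the players of the free game fluctuate no more than independent ones.

At each step, give each player a random order of priority among the strategies, which breaks ties. List the components of $b_i(r)$ starting with that of the strategy in use. Let $\omega_i(r)$ consist of this order and this list. Everything about player $i$, replays included, is a function of the sequence $\omega_i$.

The rows $(\omega_i(r))_{i\le N}$ are independent for different $r$. Each is exchangeable in $i$ and has density at most 2 with respect to the uniform measure. Assume only these properties, with any fixed bound $D$ in place of 2. Then for every function $f$, every $\nu\ge4$ and large $N$,

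$$\Big\|\sum_if(\omega_i)-N\langle f\rangle\Big\|_\nu\le C\big(\sqrt N\,\|f\|_2+N^{1/4}\|f\|_\nu\big).\tag{B1}$$

First, apply the Cauchy-Schwarz inequality to the fraction of players with a given value of $\omega_i(r)$. By exchangeability, it shows that the law of $\omega_i(r)$ is uniform up to $O(N^{-1/2})$.

Let $d_i(r)$ be the martingale differences of $f(\omega_i)$, and $v_i(r)$ their conditional variances. Given the past, $d_i(r)$ is a function of $\omega_i(r)$, whose finitely many values have probabilities bounded below. Hence $\sup|d_i(r)|^2\le Cv_i(r)$.

Under the uniform measure for row $r$, the $d_i(r)$ are independent, and their sum has mean at most

$$CN^{-1/2}\sum_i\sqrt{v_i(r)}\le C\Big(\sum_iv_i(r)\Big)^{1/2}$$

in absolute value. By Hoeffding's inequality and the density bound, the conditional moment of order $\nu$ of $\sum_id_i(r)$ is therefore at most $C(\sum_iv_i(r))^{\nu/2}$.

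Burkholder's inequality [15] states the following for a martingale and $\nu\ge2$. Its moment of order $\nu$ is comparable to the moment of order $\nu/2$ of its summed conditional variances, plus the sum of the moments of order $\nu$ of its differences. With $B_i=\sum_rv_i(r)$, it gives

$$\Big\|\sum_if(\omega_i)-N\langle f\rangle\Big\|_\nu^2\le C\Big\|\sum_iB_i\Big\|_{\nu/2},\qquad \|B_i\|_{\nu/2}\le C\|f\|_\nu^2.$$

The triangle inequality now bounds the left side of (B1) by $C\sqrt N\|f\|_\nu$, for any $\nu\ge2$. Apply this bound to $B_i$ itself, with exponent $\nu/2$, and use $\langle B_i\rangle\le\|f\|_2^2$. This yields (B1).

## Appendix C

We compute the response of one player, dropping the index $i$. In the free game, the vector $b(r)$ has density $1+\delta_r$ with respect to the uniform law, where $\delta_r=\theta\,b\cdot s(r)$ and

$$\theta=\langle|A|\rangle/N\sim\gamma/\sqrt N.$$

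The scores of a single player thus form a Markov chain.

Take a unit of time $n\to\infty$ such that $t/n\to\tau>0$, $u/n\to x\in[0,\tau]$ and $\theta\sqrt n\to\lambda\ge0$. Consider a window of $k\le\min(\ell,n^{1/10})$ steps starting at $u$. In this window we allow any $\delta_r(s,b)=O(\theta)$.

Suppose that at a step $v$ of the window, the component of $b$ in use has mean $\alpha\theta$ and each other component has mean $\alpha'\theta$. Let $Y$ be either $0$ or $b(u)+\dots+b(v-1)$, and let $s^*$ be chosen at scores $U(t)-Y$. We prove that

$$\sqrt n\,\langle b(v)\cdot s^*\rangle=\lambda\big[\alpha q+\alpha'(1-q)\big]-\kappa+o(1),\tag{C1}$$

where $q$ and $\kappa$ are defined by (3) with drift $\lambda$.

*Diffusion limit.* The process $U(nx)/\sqrt n$ is tight, and every limit is a Brownian motion plus a bounded drift. By Girsanov's theorem such a process spends no time on ties, so it solves (2), whose law is unique. The same holds from any convergent sequence of starting points. The window and the shift $Y$, both of size $o(\sqrt n)$, do not affect the limit.

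*Gradient bounds.* Let $\Pi$ be the averaging over a uniform $b$, and put $\nabla_sf(y)=[f(y+1_s)-f(y-1_s)]/2$. The binomial formula gives $\|\nabla\Pi^m\|_1\le C/\sqrt{m+1}$.

Let $\Phi_r$ be the law of $U(r)$. Then

$$\Phi_{r+1}=\Pi\Phi_r+\sum_sE_{r,s}(e_s\Phi_r),$$

where $E_{r,s}$ is a convolution with a kernel of zero mass and size $O(\theta)$. Such a kernel is a finite combination of shifted gradients.

The mass of $\Phi_r$ on a hyperplane $y_s-y_{s'}=\text{const}$ is at most $2\|\nabla_s\Phi_r\|_1$. Since $e_s$ varies only near ties, it follows that $\|\nabla(e_s\Phi_r)\|_1\le C\|\nabla\Phi_r\|_1$. Iterating the recursion over $m$ steps gives

$$\|\nabla(\Phi_r-\Pi^m\Phi_{r-m})\|_1\le C\theta\sum_{j=1}^m\frac{\|\nabla\Phi_{r-j}\|_1}{\sqrt j}.\tag{C2}$$

Similarly, let $H_r(y)$ be the mean of $e(U(t)-Y)$ given $U(r)=y$, with $Y$ frozen. The adjoint recursion gives

$$\|\nabla(H_r-\Pi^mH_{r+m})\|_\infty\le C\theta\sum_{j=1}^m\frac{\|\nabla H_{r+j}\|_\infty}{\sqrt j}.$$

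Take $m=r$ in the first inequality and $m=t-r$ in the second, and iterate each. The $j$-th iterate carries a factor at most $(C\theta\sqrt t)^j/\Gamma((j+1)/2)$, so the series converge. We obtain

$$\|\nabla\Phi_r\|_1\le\frac C{\sqrt{r+1}},\qquad \|\nabla H_r\|_\infty\le\frac C{\sqrt{t-r+1}}.\tag{C3}$$

The second bound uses only that $H_t$ is bounded. The first shows that two scores at time $r$ lie within $m\ge1$ of each other with probability $O(m/\sqrt{r+1})$.

*Convergence of the gradients.* Take $m=\zeta n$ with $\zeta$ small. If $x>0$, then (C2) and (C3) show that $\sqrt n\nabla\Phi_u$ is within $C\sqrt\zeta$ of $\sqrt n\nabla\Pi^m\Phi_{u-m}$ in $L^1$. After rescaling space by $\sqrt n$, the latter converges in $L^1$, by the local limit theorem for binomial differences and the diffusion limit. This remains true after any shift of size $o(\sqrt n)$.

Letting $\zeta\to0$, we find that $\sqrt n\nabla\Phi_u\to\nabla\phi_x$ in $L^1$, with the same freedom of shifts. If $x<\tau$, the same argument gives $\sqrt n\nabla H_{v+1}\to\nabla h_{\tau-x}$, boundedly and locally uniformly.

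*The mean.* Conditioning on the past at step $v$,

$$\langle b(v)\cdot s^*\rangle=\Big\langle2^{-S}\sum_b(1+\delta_v)\;b\cdot H_{v+1}(U(v)-b)\Big\rangle.$$

In the part containing $\delta_v$, we may replace $H_{v+1}$ by its limit. This gives $\theta[\alpha q+\alpha'(1-q)+o(1)]$.

If $x<\tau$, the other part is $-(\kappa+o(1))/\sqrt n$, by the convergence of $\nabla H$.

If $x=\tau$, condition on $b(u),\dots,b(v-1)$. This multiplies $\Phi_u(y)$ by a weight $1+O(k\theta)$, whose gradient vanishes unless two scores are within $O(k)$ of each other. The gradient of $\Phi_u$ thus changes by $O(k^2\theta/\sqrt n)=o(n^{-1/2})$ in $L^1$. Summation by parts then gives $(\int\nabla\phi_\tau\cdot e+o(1))/\sqrt n$. This proves (C1).

Since the convergence holds along arbitrary sequences, $q$ and $\kappa$ are continuous in $(\lambda,x)$, and (C1) is uniform on compact sets.

We finally note two cases in which $\kappa>0$. For $x=\tau$, $\kappa$ is an integral of $\phi_\tau$ over the ties, and $\phi_\tau$ is locally bounded below [13]. For $\lambda=0$, Gaussian integration by parts gives $\kappa=\langle\max_sW_s(\tau)\rangle/\tau$.

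## Appendix D

We prove (i), distinguishing three cases.

*Early times, $t<N^{1/4}$.* The law of one player's vectors $b(r)$, $r<t$, is within $O(t\theta)$ of the uniform law in total variation. Under the uniform law they are exchangeable, so

$$\langle b(u)\cdot s(t)\rangle=-\langle\max_sU_s(t)\rangle/t\le-c_0/\sqrt t.$$

Hence $\langle V_0\rangle\le-c_0N^{7/8}$, and (B1) with large $\nu$ gives $\Pr(V_0>0)=O(N^{-10})$.

In the other two cases $t\ge N^{1/4}$. We use appendix C with $n=t$, so that the final time is 1 and $\lambda=\theta\sqrt t$ is bounded.

*Long lags, $\ell\ge N^\eta$.* There are constants $a,a'>0$ such that

$$\lambda\big[aq-a'(1-q)\big]-\kappa\le-c_0\tag{D1}$$

for all relevant $(\lambda,x)$. Indeed, $\kappa$ is bounded below by a positive constant in a neighbourhood of the set where $\lambda=0$ or $x=1$, and there a small $a$ suffices. Outside this neighbourhood $\lambda(1-q)$ is bounded below, and a large $a'$ suffices.

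Let $k\le N^\eta$. For $j<k$, put $\chi_j=1$ if both of the following hold at step $u+j$, and $\chi_j=0$ otherwise:

- the components in use sum to at most $aN\theta$;
- all the other components sum to at most $-a'(S-1)N\theta$.

The $\chi_j$ are independent, and their mean tends to a number in $(0,1)$. Thus $\sum_j\chi_j\ge c_0k$, except with probability at most $e^{-c_0k}$.

Conditioning on the $\chi_j$ preserves the hypotheses of appendices B and C. When $\chi_j=1$ we have $\alpha\le a$ and $\alpha'\le-a'$. By (C1) and (D1), the conditional mean of $\sum_j\chi_jV_j$ is at most $-c_0\sqrt N\sum_j\chi_j$.

One player contributes $f=\sum_j\chi_j\,b^j\cdot s^j$ to this sum, and $|f|\le k$. All the $s^j$ coincide, except with probability $O(k/\sqrt t)$. When they do, $|f|\le\max_s|\sum_j\chi_jb_s^j|$. Therefore

$$\|f\|_2^2\le Ck+Ck^3/\sqrt t\le Ck.$$

By (B1), the sum fluctuates by $O(\sqrt{kN})$ in every $L^\nu$. As it is nonnegative on $R_k$, we conclude that

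$$\Pr(R_k)\le Ck^{-\nu/2}\qquad(1\le k\le N^\eta)$$

for every $\nu$. In particular, $\Pr(R_k)=O(N^{-10})$ for $k\ge\lfloor N^\eta\rfloor$.

If $t\ge\tau N/2$ and $k<\lfloor N^\eta\rfloor$, then (C1) and (B1) give $\langle V_k^4\rangle\le CN^2$. The Cauchy-Schwarz inequality yields the stated bound on $F_k$. For larger $k$ it follows from $|V_k|\le N$.

*Short lags, $\ell<N^\eta$.* Put $m=\lfloor N^{2\eta}\rfloor$ and $\Delta=b(u)+\dots+b(t-1)$. At replay $(m-1)\ell$, a player contributes $f=b(u)\cdot s^*$, where $s^*$ is chosen at scores $U(u)-m\Delta$.

Replacing the $\ell$ vectors in $\Delta$ by uniform ones changes $\langle f\rangle$ by $O(\ell\theta)$. Summation by parts in $b(u)$ then produces $m$ gradients of $\Phi_u$, each shifted by $O(m\ell)=o(\sqrt t)$. Hence

$$\sqrt t\,\langle f\rangle=-m\,(\kappa+o(1))+O(\ell),$$

where $\kappa$ is taken at $x=1$ and is bounded below by a positive constant. So $\langle V_{(m-1)\ell}\rangle\le-c_0m\sqrt N$, and (B1) gives $\Pr(R_k)=O(N^{-10})$ for $k\ge N^{3\eta}$.

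If $t\ge\tau N/2$ and $k<N^{3\eta}$, then $s^k=s(u)$ except with probability $O(N^{3\eta-1/2})$. Thus $\langle V_k\rangle=O(N^{1/2+3\eta})$, and (B1) gives $\langle V_k^2\rangle\le CN^{1+6\eta}$.

## Appendix E

We prove (iii). The fourth moments were bounded in appendix D. Fix $L>k+1$, and for $j<L$ put

$$G_j=\sum_ib_i(u+j)\cdot s_i(u),\qquad K_j=\sum_ib_i(u+j)\cdot s_i(t).$$

A bar denotes the average over $j<L$. We use (C1) with $n=N$, $\alpha=1$ and $\alpha'=0$.

A player contributes to $V_j-K_j$ with probability $O(N^{-1/2})$. The mean contribution is $o(N^{-1/2})$, since (C1) holds for both choices of $Y$. By (B1), $V_j-K_j=o(\sqrt N)$ in $L^2$.

One player's contribution to $\bar K$ has $L^4$ norm $O(L^{-1/2})$. So (B1) and (C1) also give

$$\bar K/\sqrt N=\gamma q-\kappa+O(L^{-1/2})+o(1)\quad\text{in }L^2.\tag{E1}$$

Let $\Pr_0$ be the law under which the vectors $b_i(u+j)$, $j<L$, are uniform and unconstrained. The free game has density

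$$\prod_{j<L}2\cdot\mathbf 1\Big[\sum_ib_i(u+j)\cdot s_i(u+j)>0\Big]\tag{E2}$$

with respect to it. Under $\Pr_0$, the $G_j/\sqrt N$ tend to independent standard Gaussians. Each sum in (E2) differs from $G_j$ by $o(\sqrt N)$, because only $O(\sqrt N)$ players change strategy in the window on average. The density is therefore asymptotically $\prod_j2\cdot\mathbf 1[G_j>0]$.

Under $\Pr_0$, condition on all priorities, on the variables $\omega$ outside the window, and on the sums $\Delta_{i,s}=\sum_{j<L}b_{i,s}(u+j)$. This fixes $s_i(u)$, $s_i(t)$ and $\bar G$.

For each pair $(i,s)$, the $L$ signs are now arranged uniformly with the given sum, independently of the other pairs. Their covariance matrix is

$$w_{i,s}\Big(\delta_{jj'}-\frac1L\Big),\qquad w_{i,s}=\frac{L-\Delta_{i,s}^2/L}{L-1},$$

and $w_{i,s}$ has mean 1 under $\Pr_0$.

The diffusion limit holds for any fixed values of the signs in the window. Hence a player's $w$ is asymptotically independent of the strategies used at times $u$ and $t$. By (B1), the averages over the players of

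$$w_{i,s_i(u)},\qquad w_{i,s_i(t)},\qquad w_{i,s_i(u)}\mathbf 1[s_i(u)=s_i(t)]$$

converge in probability to $1$, $1$ and $q$.

The central limit theorem for independent bounded vectors, applied conditionally, now gives

$$\frac{K_j-\bar K-q\,(G_j-\bar G)}{\sqrt N}\ \longrightarrow\ \sqrt{1-q^2}\,(\xi_j'-\bar\xi'),\tag{E3}$$

where the $\xi_j'$ are standard Gaussians, independent of one another and of the limits of all the $G_j/\sqrt N$.

The density (E2) depends asymptotically on the $G_j$ alone. So (E3), with its independence, also holds in the free game, where the $G_j/\sqrt N$ tend to independent variables $|\xi_j|$. Insert (E1) and let $L\to\infty$. The mean of the $|\xi_j|$ tends to $\gamma$, and $\bar\xi'$ tends to 0. Therefore

$$V_j/\sqrt N\ \longrightarrow\ q|\xi_j|+\sqrt{1-q^2}\,\xi_j'-\kappa$$

jointly for $j\le k$, which is (iii).
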